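# Elliptic stable envelopes for symmetric quotients and for Hilbert schemes of points in the plane and in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the elliptic stable envelope for symmetric GIT quotients of a vector space by any connected reductive group, with any potential, and compute it as a sum over trees. For the Hilbert scheme of points in $\mathbb C^3$ we give a basis in which the formula is the symmetrization of one product. For the Hilbert scheme of $n$ points in $\mathbb C^2$ we replace Smirnov's sum, which has up to $2^{n-O(\sqrt n)}$ terms, by a Giambelli-type sum of at most $\lfloor\sqrt n\rfloor!$ terms.

## 1. Introduction

**1.1.** Stable envelopes were introduced by Maulik and Okounkov [MO] and lifted to elliptic cohomology by Aganagic and Okounkov [AO]. They are characterized by their support and normalization, which does not tell us how to write them down. Smirnov [S] found a formula for $\mathrm{Hilb}^n(\mathbb C^2)$. For a fixed point $\lambda$ it is the symmetrization of a sum over $2^m$ trees, where $m$ is the number of $2\times2$ squares in the Young diagram of $\lambda$.

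**1.2.** Dinkins [D] extended this formula to quivers of affine type $A$. Botta [B] reduced arbitrary framings to one-dimensional ones. There are also formulas for bow varieties of type $A$ [BR] and for some non-symplectic varieties [IMZ]. General existence theorems for tori and for reductive groups are due to Okounkov [O1, O2].

Cao, Okounkov, Zhou and Zhou [COZZ] constructed stable envelopes for a much larger class of spaces, the critical loci of functions on symmetric GIT quotients. This class contains all Nakajima varieties, and also singular spaces such as $\mathrm{Hilb}^n(\mathbb C^3)$. Their construction is in cohomology and $K$-theory.

**1.3.** We prove three theorems.

* Theorem 1 constructs the elliptic stable envelope for this class and gives a tree formula for it. The gauge group is any connected reductive group, the representation need not come from a quiver, the quotient may be an orbifold, and the fixed loci are arbitrary.
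* Theorem 2 gives a basis for $\mathrm{Hilb}^n(\mathbb C^3)$ in which one tree suffices.
* Theorem 3 computes the classes of [S] with $d!$ trees, where $d\le\sqrt n$ is the side of the Durfee square of $\lambda$. One always has $d!\le2^{(d-1)^2}\le 2^m$. For the $10\times10$ square there are $10!$ terms in place of $2^{81}$. Each term can be restricted to the fixed points separately.

For a general potential, the formula of Theorem 1 computes the image of the envelope in ordinary elliptic cohomology. For Nakajima varieties and for $\mathrm{Hilb}^n(\mathbb C^3)$ we show that this image determines it at generic parameters.

**1.4.** Several ingredients are borrowed. Lemma 1 is Okounkov's nonabelian stable envelope [O2, Theorem 1], whose proof we repeat for pairs. Composing it with a Hall product follows [COZZ]; see also [B]. The functions $f_\delta$ below are orbifold versions of the hypertoric envelopes of [AO], and are close to the forms of [LV]. The wall-crossing argument of Section 5 is familiar from elliptic genera [BEHT], and the passage to a maximal torus is in the spirit of [M]. The functions attached to hooks are built from the elliptic weight functions of [RTV].

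**1.5.** Sections 2 and 3 contain the definitions, and Section 4 states the theorems. Theorem 1 is proved in Sections 5 and 6 and is specialized to Nakajima varieties in Section 7. Sections 8 and 9 prove Theorems 2 and 3.

## 2. Basic facts about symmetric quotients

**2.1.** We use additive notation. Let $E=\mathbb C/\Lambda$ with $\Lambda=\mathbb Z+\tau\mathbb Z$. Let $\vartheta$ be the odd theta function with
$$\vartheta'(0)=1,\qquad \vartheta(u+1)=-\vartheta(u),\qquad \vartheta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\vartheta(u).$$
For a torus $S$ put $E_S=\mathrm{cochar}(S)\otimes E$. For a virtual representation $V$, the symbol $\Theta(V)$ denotes the product of $\vartheta$ over its weights, and also the corresponding line bundle.

For $\gamma\in\mathrm{Lie}(S)^*$ let $\mathcal U_\gamma$ be the line bundle on $E_S$ whose sections satisfy $f(x+\sigma)=f(x)$ and $f(x+\tau\sigma)=e^{-2\pi i\gamma(\sigma)}f(x)$ for all cocharacters $\sigma$. If $\chi$ is a weight with $S$-part $\bar\chi$, and $k\in\mathrm{char}(S)$, then
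$$\frac{\vartheta(\chi+c)}{\vartheta(\chi)}\ \text{ transforms as }\ \mathcal U_{c\bar\chi},\qquad e^{2\pi ik}\ \text{ transforms as }\ \mathcal U_{-\tau k},\qquad \mathcal U_k=\mathcal O. \tag{1}$$

**2.2.** Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$, maximal torus $S$ and Weyl group $W$. Let $\Delta$ be the product of $\vartheta$ over the positive roots. Let $\mathsf T=\mathsf A\times\mathsf T'$ be a torus, and let $R$ be a $G\times\mathsf T$-module which is self-dual as a $G\times \mathsf A$-module. The coordinates on the Lie algebras of $S,\mathsf A,\mathsf T'$ are $x,a,t'$.

Match each irreducible summand of $R$ with a $G\times\mathsf A$-dual one, possibly itself. This splits the weights that are nontrivial on $S\times\mathsf A$ into a $W$-invariant collection of pairs $\{\chi_i,\chi_i^*\}$. The sum $\hbar_i=\chi_i+\chi_i^*$ depends only on $t'$. We also write $\hbar_\chi$ for the sum of the pair containing $\chi$.

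Fix $\theta\in\mathrm{char}(G)$. A point $v\in R$ is semistable if $\theta(\sigma)\ge0$ whenever $\lim_{s\to0}\sigma(s)v$ exists. We assume that semistable points have finite stabilizers, and call $X=[R^{ss}/G]$ a *symmetric quotient*. A *potential* is a $G\times\mathsf T$-invariant polynomial $\mathsf w$ on $R$, scaled so that $1$ is not a critical value.

Let $z\in\mathrm{char}(G)\otimes\mathbb C$ be the Kähler parameter. Let $\mathcal B$ be the product of $E_{\mathsf A}$ with the space of $(t',z)$, and let $\pi:(E_S/W)\times\mathcal B\to\mathcal B$ be the projection. Let $\mathcal L$ be the sheaf of $W$-invariant functions that transform in $x$ and $a$ as
$$\mathcal U_z\otimes\Delta^{-1}\prod_i\vartheta(\chi_i-\hbar_i/2). \tag{2}$$
To pose the problem one needs $\mathcal L$ to be a line bundle with pullback (2), and we assume this. It is automatic for products of general linear groups. It is also automatic when $R-\mathfrak g$ has a polarization $T^{1/2}$. In that case $\mathcal L$ is the usual $\Theta(T^{1/2})\otimes\mathcal U$, up to a shift of $z$ and a line bundle from $\mathcal B$.

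**2.3.** For an invariant locally closed $Z\subset R$, let $\mathcal E(Z,\mathsf w)$ be the $G\times\mathsf T$-equivariant elliptic cohomology [Gr, Gt] of the pair $(Z,Z\cap\mathsf w^{-1}(1))$. We call it the critical elliptic cohomology. It is a $\mathbb Z/2$-graded coherent sheaf, equal to the $W$-invariant part of the $S\times\mathsf T$-equivariant theory. Put
$$\mathcal H(Z,\mathsf w)=\pi_*(\mathcal E(Z,\mathsf w)\otimes\mathcal L),\qquad \mathcal H(X,\mathsf w)=\mathcal H(R^{ss},\mathsf w).$$
For $\mathsf w=0$ this is the ordinary theory, and we omit $\mathsf w$. There is a forgetful map $\mathcal H(Z,\mathsf w)\to\mathcal H(Z)$. Sections of $\mathcal H(R)=\pi_*\mathcal L$ are theta functions, called *off-shell* classes.

We use homotopy invariance, localization, Gysin sequences, and pushforwards along proper maps transversal to $\mathsf w^{-1}(1)$. Let $P$ be a parabolic subgroup with Levi factor $L$, and let $U\subset R$ be a $P\times\mathsf T$-submodule. The pushforward along $G\times_PU\to R$ is
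$$f\longmapsto\sum_{w\in W/W_L}w\Big(f\,\frac{\Theta(R/U)}{\Theta(\mathfrak g/\mathfrak p)}\Big). \tag{3}$$

**2.4.** We recall the standard description of fixed loci and attracting sets. After passing to a finite cover of $\mathsf T$, each component $F$ of $X^{\mathsf A}$ is given by a homomorphism $\varphi:\mathsf A\to S$. Let $\mathsf A$ act through $(\varphi,\mathrm{id})$. A generic cocharacter $\varsigma$ in the chosen chamber gives decompositions by sign
$$R=R_-\oplus R_0\oplus R_+,\qquad \mathfrak g=\mathfrak g_-\oplus\mathfrak g_F\oplus\mathfrak g_+ .$$
Let $G_F$ and $P$ be the groups with Lie algebras $\mathfrak g_F$ and $\mathfrak g_F\oplus\mathfrak g_+$. The symbols $W_F,\Delta_F$ refer to $G_F$. Then $R_0^{ss}=R_0\cap R^{ss}$ is the $G_F$-semistable locus, and
$$F=[R_0^{ss}/G_F]\ \xleftarrow{\ m\ }\ \mathrm{Attr}(F)=[(R_0^{ss}\times R_+)/P]\ \xrightarrow{\ j\ }\ X .$$
Put $\ell(F)=\theta(\varphi\circ\varsigma)$, and let $X_{<F}$ be the union of the $\mathrm{Attr}(F')$ with $\ell(F')<\ell(F)$.

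Let $v\in R_0\oplus R_+$ be semistable, with $R_0$-component $v_0$. Since $X$ is proper over $R/\!\!/G$, the point $v$ flows to some $F'$. Choose a semi-invariant $f$ of weight $k\theta$, $k>0$, which is an $\mathsf A$-eigenvector and is nonzero at the limit. Then $f(v)\ne0$, and $s^{k(\ell(F)-\ell(F'))}f(v)\to f(v_0)$ as $s\to0$. Hence
$$\text{either } v_0 \text{ is semistable, or } v\in X_{<F}. \tag{4}$$
Since $G/P$ is proper, it follows that $X_{<F}$ is closed and that $\mathrm{Attr}(F)$ is closed in its complement.

We define $\mathcal H(F,\mathsf w)$ using $\mathcal L_F=\mathcal L\otimes\Theta(R_--\mathfrak g_-)^{-1}$. Put $\xi=x-\varphi(a)$. By (1), $\mathcal L_F$ is the external product of two line bundles. The first is the bundle (2) for $(G_F,R_0)$ in the variables $\xi$, with Kähler parameter
$$z_F=z-\tfrac12\sum_{\chi\in R_-}\hbar_\chi\,\bar\chi. \tag{5}$$
The second is a degree zero bundle $\mathcal N_F=\mathcal U_{z\circ\varphi+(\text{linear in }t')}$ on $E_{\mathsf A}$.

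**Definition.** An *elliptic stable envelope* of $F$ is an $\mathcal O_{\mathcal B}$-linear map $\mathrm{Stab}:\mathcal H(F,\mathsf w)\to\mathcal H(X,\mathsf w)$ which is defined for generic $(t',z)$ and all $a$, and which restricts to $j_*m^*$ on $X\setminus X_{<F}$.

This condition combines the support and normalization axioms of [AO, O1], with the components ordered by $\ell$.

## 3. Hilbert schemes of points on $\mathbb C^2$ and $\mathbb C^3$

**3.1.** Let $G=GL(V)$ with $V=\mathbb C^n$, let $\theta=\det$, and let
$$R=\{(B_1,B_2,B_3,I,J)\}=\mathrm{End}(V)^{\oplus3}\oplus V\oplus V^*.$$
The weights of $(B_r)_{ij}$, $I_i$, $J_i$ are $x_i-x_j+t_r$, $x_i$, $\kappa-x_i$, where
$$t_1=a+\eta,\qquad t_2=-a+\eta,\qquad t_3=-\hbar,\qquad \hbar=2\eta.$$
We pair $(B_1)_{ij}$ with $(B_2)_{ji}$, $(B_3)_{ij}$ with $(B_3)_{ji}$ for $i\neq j$, and $I_i$ with $J_i$. The sums are $\hbar$, $-2\hbar$ and $\kappa$. A point is semistable when $I$ is a cyclic vector. Consider the potentials
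$$\mathsf w_3=\mathrm{tr}\,B_3[B_1,B_2],\qquad \mathsf w_2=\mathrm{tr}\,B_3([B_1,B_2]+IJ).$$
The critical locus of $\mathsf w_3$ is the total space of the dual tautological bundle on $\mathrm{Hilb}^n(\mathbb C^3)$. Its fiber coordinate $J$ is what makes $R$ self-dual. The potential $\mathsf w_2$ requires $\kappa=\hbar$, and its critical locus is $\mathrm{Hilb}^n(\mathbb C^2)$.

**3.2.** A fixed component is given by $\varphi(a)=(c_1a,\dots,c_na)$. We call $c_i$ the *content* of $x_i$, and write $d_c$ for the number of variables of content $c$. Thus $\xi_i=x_i-c_ia$. As in [S], $R_-$ consists of the negative $a$-weights. By (5), the component of $z_F$ at content $c$ is
$$z_c=z+\eta(d_{c+1}-d_{c-1})+\mathrm{sgn}(c)\,\kappa/2. \tag{6}$$
We write $z_{[b,c]}=z_b+\dots+z_c$.

At the fixed point of $\mathrm{Hilb}^n(\mathbb C^2)$ labeled by a partition $\nu$, the box $(i,j)$, $i,j\ge0$, has weight $-jt_1-it_2$ and content $i-j$. We denote the list of these weights by $x^\nu$.

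## 4. Formulas for elliptic stable envelopes

**4.1.** Consider pairs $\chi_i=b_i+m_i$, $\chi_i^*=-b_i+m_i^*$, $1\le i\le N$, where the $b_i$ are nonzero characters of $S$ spanning $\mathrm{Lie}(S)^*$. For now $m_i,m_i^*\in\mathbb C$ and $z\in\mathrm{Lie}(S)^*$ are independent generic parameters.

A *tree* is a set $\mathbf t$ of indices such that the $b_i$, $i\in\mathbf t$, form a basis of $\mathrm{Lie}(S)^*$. Let $d_{\mathbf t}$ be the index in $\mathrm{char}(S)$ of the lattice they generate. For a quiver, $\mathbf t$ is a spanning tree of the graph whose vertices are the Chern roots and the framing, and $d_{\mathbf t}=1$.

Fix a generic $\varepsilon\in\mathbb R^N$. Let $x_{\mathbf t}$ be the real solution of $b_i(x)+\varepsilon_i=0$, $i\in\mathbf t$. Put $u_i=\chi_i$ if $b_i(x_{\mathbf t})+\varepsilon_i\le0$, and $u_i=\chi_i^*$ otherwise. Put $u_i^*=\hbar_i-u_i$.

A *decorated tree* is a triple $\delta=(\mathbf t,k,l)$, where $k,l$ run over fixed representatives of $\mathrm{char}(S)/\sum_{i\in\mathbf t}\mathbb Zb_i$. Set $\zeta_i=0$ for $i\notin\mathbf t$, and define the other $\zeta_i$ by
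$$\sum_{i\in\mathbf t}\zeta_ib_i=z-\tfrac12\sum_{i=1}^N\hbar_i\bar u_i+l+\tau k .$$
Put
$$f_\delta=e^{2\pi ik}\prod_{i=1}^N\vartheta(u_i+\zeta_i),\qquad g_\delta=e^{-2\pi ik}\prod_{i=1}^N\vartheta(u_i^*+\zeta_i),\qquad n_\delta=d_{\mathbf t}\prod_{i\in\mathbf t}\frac{\vartheta(\zeta_i)\vartheta(\zeta_i+\hbar_i)}{\vartheta(\hbar_i)} .$$

A *wall* is a hyperplane spanned by some of the $b_i$. Let $\theta'$ be a rational character lying on no wall. Form the set $\mathbf t(\theta')$ by choosing one of $\chi_i,\chi_i^*$ for each $i\in\mathbf t$, so that $\theta'$ is a positive combination of the chosen $S$-parts. Let $Z_{\mathbf t}\subset E_S$ be the set of $d_{\mathbf t}^2$ points at which all chosen weights lie in $\Lambda$. The Jeffrey–Kirwan residue of a local section $h$ of $\Theta(\sum_i\chi_i+\sum_i\chi_i^*)$ is
$$\mathrm{Res}_{\theta'}(h)=\sum_{\mathbf t}\frac1{d_{\mathbf t}}\sum_{p\in Z_{\mathbf t}}\ \lim_{y\to p}\ \frac{h(y)\prod_{v\in\mathbf t(\theta')}(v(y)-v(p))}{\prod_i\vartheta(\chi_i(y))\,\vartheta(\chi_i^*(y))}. \tag{7}$$

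**4.2.** Apply these definitions to the weights of $R_0$ in the variables $\xi$, with $\theta'$ close to $\theta$. The sheaf $\mathcal E(F)$ has finite support over $\mathcal B$. By Lemma 1 below, a local section $\alpha$ of $\mathcal H(F)$ is represented by a $W_F$-invariant holomorphic section of $\mathcal L_F$ near this support. We take it to be zero near any other point.

**Theorem 1.** *For every symmetric quotient, potential, chamber and fixed component $F$, the elliptic stable envelope exists and is unique. It commutes with forgetting the potential. For a local section $\alpha$ of $\mathcal H(F)$, the class $\mathrm{Stab}(\alpha)$ is the restriction of*
$$\boxed{\ \mathrm{Stab}^{os}(\alpha)=\frac1{|W_F|}\,\mathrm{Sym}\Big(\frac{\Theta(R_--\mathfrak g_-)}{\Delta_F}\sum_\delta\frac{\mathrm{Res}_{\theta'}(g_\delta\,\Delta_F\,\alpha)}{n_\delta}\,f_\delta\Big)\ } \tag{8}$$
*where $\mathrm{Sym}$ is the sum over $W$ and $\delta$ runs over decorated trees.*

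The formula is read as follows. The sum over $\delta$ is computed at the generic parameters of 4.1, with $\Delta_F\alpha$ extended holomorphically to them in any way. Next the Kähler parameter is set to $z_F$, and all $m_i,m_i^*$ are set to their true values plus a small number $s$. After symmetrization one sets $s=0$. The theorem includes the assertion that all singularities met in these steps are removable. If $\theta$ lies on no wall, then $s$ is not needed.

**4.3.** We return to Section 3. A *hook* $(p|q)$ is an interval of contents $[-p,q]$ with $p,q\ge0$. Let $H$ be a list of hooks $(p_1|q_1),\dots,(p_d|q_d)$ of total size $n$. It determines a component $F$. Label the variables of content $c$ by the pairs $(k,c)$ with $-p_k\le c\le q_k$.

Attaching each $(k,0)$ to the framing turns $H$ into a rooted tree. For $c\ne0$ the parent of $i=(k,c)$ is $i^-=(k,c-\mathrm{sgn}\,c)$. For $c=0$ we set $\xi_{i^-}=\kappa/2$. With $[\,\cdot\,]$ denoting the indicator of a condition, define
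$$\gamma_{k,c}=\begin{cases}z_{[c,q_k]}+\eta\sum_l\mathrm{sgn}(k-l)\big([q_l=q_k]-[q_l=c-1]\big),&c>0,\\[2pt] z_{[-p_k,q_k]}+\eta\sum_l\mathrm{sgn}(k-l)\big([p_l=p_k]+[q_l=q_k]\big),&c=0,\\[2pt] z_{[-p_k,c]}+\eta\sum_l\mathrm{sgn}(k-l)\big([p_l=p_k]-[p_l=-c-1]\big),&c<0.\end{cases}$$
Put
$$\mathbf W_H=\prod_{k>l}\frac{\prod_{|c-c'|=1}\vartheta(\xi_{k,c}-\xi_{l,c'}+\eta)}{\prod_c\vartheta(\xi_{k,c}-\xi_{l,c})}\ \prod_i\vartheta(\xi_i-\xi_{i^-}+\gamma_i),$$
$$\mathbf S=\frac{\prod_{c_i+1<c_j}\vartheta(x_i-x_j+t_1)\prod_{c_i\le c_j}\vartheta(x_i-x_j+t_2)\prod_{c_i<0}\vartheta(x_i)\prod_{c_i>0}\vartheta(\kappa-x_i)}{\prod_{c_i<c_j}\vartheta(x_i-x_j)} .$$
All products run over existing variables, and $i=j$ is allowed. Finally, put
$$\mathbf W^{(3)}_H=\mathbf W_H\prod_{k>l,\ c}\vartheta(\xi_{k,c}-\xi_{l,c}-\hbar),\qquad \mathbf S^{(3)}=\mathbf S\prod_{c_i<c_j}\vartheta(x_i-x_j-\hbar),$$
$$\mathbf W^{(2)}_H=\mathbf W_H\prod_{k>l,\ c}\vartheta(\xi_{k,c}-\xi_{l,c}+\hbar)^{-1},\qquad \mathbf S^{(2)}=\mathbf S\prod_{c_i<c_j}\vartheta(x_i-x_j+\hbar)^{-1}.$$
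We write $\mathrm{Sym}_F$ for the sum over $W_F$.

**Theorem 2.** *Choose an ordering of each multiset of hooks of total size $n$. The restriction of $\mathbf P_H=\mathrm{Sym}_F\,\mathbf W_H^{(3)}$ to $F$ lifts to a critical class $[H]$. At generic parameters these classes form a basis of $\bigoplus_F\mathcal H(F,\mathsf w_3)$, and the map $\mathcal H(X,\mathsf w_3)\to\mathcal H(X)$ is injective. The stable envelope for $\mathrm{Hilb}^n(\mathbb C^3)$ is given by*
$$\boxed{\ \mathrm{Stab}^{os}([H])=\mathrm{Sym}\big(\mathbf S^{(3)}\,\mathbf W^{(3)}_H\big).\ }$$

**4.4.** Now let $\kappa=\hbar$. Let $\lambda$ be a partition whose diagonal hooks have contents $[-p_k,q_k]$, with $p_1<\dots<p_d$ and $q_1<\dots<q_d$. Write $p$ and $q$ for the two sets of lengths. For $\rho\in\mathfrak S_d$ let $H_\rho$ be the list of hooks $(p_k|q_{\rho(k)})$. Put
$$Z_{kj}=z_{[-p_k,q_j]}-\eta,\qquad C_\rho=\prod_{k<l}\vartheta(Z_{k,\rho(l)}+\hbar)\,\vartheta(Z_{l,\rho(k)}),$$
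$$N_\lambda=\prod_{k,j}\vartheta(Z_{kj})\ \prod_k\prod_{c=1}^{p_k}\vartheta\big(z_{[-p_k,-c]}-\eta-\eta[c-1\in p]\big)\ \prod_j\prod_{c=1}^{q_j}\vartheta\big(z_{[c,q_j]}-\eta+\eta[c-1\in q]\big).$$

**Theorem 3.** *The elliptic stable envelope of $\lambda\in\mathrm{Hilb}^n(\mathbb C^2)$, normalized as in [S] with Kähler parameter $z-\eta$, is represented by*
$$\boxed{\ \mathrm{Stab}^{os}(\lambda)=\frac1{N_\lambda}\,\mathrm{Sym}\Big(\mathbf S^{(2)}\sum_{\rho\in\mathfrak S_d}C_\rho\,\mathbf W^{(2)}_{H_\rho}\Big).\ }$$
*More precisely, for every partition $\nu$ of $n$, each term of this double sum has a limit along a generic line through $x^\nu$. The sum of these limits is the restriction of $\mathrm{Stab}(\lambda)$ to $\nu$.*

**Example.** Put $\mathsf z=z-\eta$. For $n=1$ we get $\vartheta(t_2)\vartheta(x_1+\mathsf z)/\vartheta(\mathsf z)$. For $\lambda=(2,2)$,
$$C_{\rm id}=\vartheta(2\mathsf z+\hbar)^2,\quad C_{(12)}=\vartheta(\mathsf z+\hbar)\vartheta(3\mathsf z+\hbar),\quad N_\lambda=\vartheta(\mathsf z)^3\vartheta(2\mathsf z)\vartheta(2\mathsf z+\hbar)\vartheta(3\mathsf z+\hbar).$$

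## 5. Quotients by a torus

We keep the generic parameters of 4.1. In particular, at any point of $E_S$ the weights that lie in $\Lambda$ have linearly independent $S$-parts. Let $\mathcal L_S$ be the bundle $\mathcal U_z\otimes\prod_i\vartheta(\chi_i-\hbar_i/2)$, and put $\Pi=\prod_i\vartheta(\chi_i)\vartheta(\chi_i^*)$. By (1), each $f_\delta$ is a section of $\mathcal L_S$, and each $f_\delta g_{\delta'}/\Pi$ is a meromorphic function on $E_S$.

**Proposition 1.**

(a) *If $h$ is entire and $h/\Pi$ is a function on $E_S$, then $\mathrm{Res}_{\theta'}(h)$ does not depend on $\theta'$.*

(b) *$\mathrm{Res}_{\theta'}(f_\delta g_{\delta'})$ equals $n_\delta$ if $\delta=\delta'$, and is zero otherwise.*

(c) *Every global section $h$ of $\mathcal L_S$ equals $\sum_\delta f_\delta\,\mathrm{Res}_{\theta'}(g_\delta h)/n_\delta$.*

*Proof.* (a) Let $\theta'$ cross a wall $\sigma^\perp$ at a generic point $\theta_0$, where $\sigma$ is a primitive cocharacter. The sets $\mathbf t(\theta')$ that occur on one side only have the form $C\cup\{v\}$. Here the $S$-parts of $C$ form a basis of the wall with $\theta_0$ in its open cone, and the sign of $\bar v(\sigma)$ determines the side. The index of $C\cup\{v\}$ is $d_C|\bar v(\sigma)|$, where $d_C$ is the index of $C$ in the lattice of the wall.

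Fix $C$. The locus where the weights in $C$ lie in $\Lambda$ is a disjoint union of translates of $\sigma(E)$. On each translate, the residue of $h/\Pi$ along $C$ is an elliptic function with simple poles. Its residue at a point where $v\in\Lambda$ is $1/\bar v(\sigma)$ times the limit in (7). These residues sum to zero, so the two sides of the wall contribute equally.

(b) Suppose first that $\mathbf t\ne\mathbf t'$. Attach to $\chi_i$ and $\chi_i^*$ the real functions $\pm(b_i+\varepsilon_i)$. Then $f_\delta$ contains the factor $\vartheta(v)$ if the function attached to $v$ is negative at $x_{\mathbf t}$. Likewise $g_{\delta'}$ contains it if that function is positive at $x_{\mathbf t'}$. So $f_\delta g_{\delta'}/\Pi$ can have a pole along $v$ only if $\bar v(x_{\mathbf t}-x_{\mathbf t'})\ge0$.

We have $x_{\mathbf t}\ne x_{\mathbf t'}$, so by (a) we may assume $\theta'(x_{\mathbf t}-x_{\mathbf t'})<0$. Then every set $\mathbf t''(\theta')$ contains a weight along which there is no pole, and every term of (7) vanishes.

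If $\mathbf t=\mathbf t'$, then
$$\frac{f_\delta g_{\delta'}}{\Pi}=e^{2\pi i(k-k')}\prod_{i\in\mathbf t}\frac{\vartheta(\chi_i+\zeta_i)\,\vartheta(\chi_i^*+\zeta_i')}{\vartheta(\chi_i)\,\vartheta(\chi_i^*)},$$
and only $Z_{\mathbf t}$ contributes. Let $\sigma$ be a rational cocharacter on which all $b_i$, $i\in\mathbf t$, are integral. Translation by $\sigma$ multiplies this function by $e^{2\pi i(k-k')(\sigma)}$, and translation by $\tau\sigma$ multiplies it by $e^{-2\pi i(l-l')(\sigma)}$. These translations permute $Z_{\mathbf t}$, so the sum vanishes unless $\delta=\delta'$. In that case each of the $d_{\mathbf t}^2$ limits equals $n_\delta/d_{\mathbf t}$.

(c) By Riemann–Roch and the Cauchy–Binet formula,
$$\dim H^0(\mathcal L_S)=\det\Big(\sum_i b_i\otimes b_i\Big)=\sum_{\mathbf t}d_{\mathbf t}^2.$$
This is the number of decorated trees. By (b), the $f_\delta$ form a basis, and the stated functionals form the dual basis. $\square$

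## 6. Proof of Theorem 1

**6.1.** For a cocharacter $\sigma$ put $r(\sigma)=z(\sigma)+\frac12\sum_i\hbar_i|\bar\chi_i(\sigma)|$.

**Lemma 1.** *The restriction $\mathcal E(R,\mathsf w)\to\mathcal E(R^{ss},\mathsf w)$ is surjective. There are finitely many cocharacters $\sigma$, all with $\theta(\sigma)<0$, such that $\mathcal H(R,\mathsf w)\to\mathcal H(X,\mathsf w)$ is an isomorphism over the open set where no $r(\sigma)$ lies in $\Lambda$.*

*Proof.* Remove the Kirwan–Ness strata [K] of the unstable locus one at a time. Each has the form
$$\Sigma=G\times_{P_\sigma}(Z_\sigma\times R_{\sigma>0}).$$
Here $\sigma$ is primitive with $\theta(\sigma)<0$, and $Z_\sigma$ is open in $R^\sigma$ and invariant under $\mathsf T$ and the centralizer $L$ of $\sigma$. The normal bundle is $\mathsf N=R_{\sigma<0}-\mathfrak g_{\sigma<0}$.

By invariance, $\mathsf w$ on $Z_\sigma\times R_{\sigma>0}$ is pulled back from $Z_\sigma$. Also, critical points of $\mathsf w|_{R^\sigma}$ are critical points of $\mathsf w$. So $\Sigma$ is transversal to $\mathsf w^{-1}(1)$. If $\Sigma$ is closed in an invariant open set $U$, we get a Gysin sequence
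$$0\to\mathcal E_L(Z_\sigma,\mathsf w)\otimes\Theta(-\mathsf N)\to\mathcal E(U,\mathsf w)\to\mathcal E(U\setminus\Sigma,\mathsf w)\to0 .$$
It is short exact by the Atiyah–Bott argument: $\sigma$ acts trivially on $Z_\sigma$ and with nonzero weights on $\mathsf N$, so the Euler class of $\mathsf N$ is not a zero divisor. This proves the first claim.

The $S\times\mathsf T$-equivariant sheaf of $(Z_\sigma,\mathsf w)$ is pulled back along the quotient by $\sigma(E)$. By (1), $\mathcal L\otimes\Theta(-\mathsf N)$ restricts to $\mathcal U_{r(\sigma)}$ on each fiber of this quotient. That bundle has no cohomology when $r(\sigma)\notin\Lambda$. Use the projection formula and take $W_L$-invariants. It follows that $R\pi_*$ kills the first term of the sequence twisted by $\mathcal L$. $\square$

Denote the inverse isomorphism by $\Psi$, and write $\Psi_F$ for the one attached to $(G_F,R_0)$. The number $r(\sigma)$ does not involve $a$, and it varies when $z$ moves in the direction of $\theta$. So $\Psi_F$ is defined at the parameter (5) for generic $(t',z)$ and all $a$.

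**6.2. Existence.** Pull $\Psi_F(\alpha)$ back to $G\times_P(R_0\oplus R_+)$, push it forward to $R$, and restrict to $R^{ss}$. As in 6.1, these operations are defined for pairs. They commute with forgetting $\mathsf w$. By (4), the result equals $j_*m^*\alpha$ off $X_{<F}$, so we have a stable envelope. By (3), its off-shell form is
$$\mathrm{Stab}^{os}(\alpha)=\sum_{w\in W/W_F}w\big(\Theta(R_--\mathfrak g_-)\,\Psi_F(\alpha)\big). \tag{9}$$

**6.3. Uniqueness.** We use the rigidity argument of [AO]. The difference of two envelopes vanishes off $X_{<F}$. Add the sets $\mathrm{Attr}(F')$ to $X\setminus X_{<F}$ in order of decreasing $\ell$. Their Gysin sequences are short exact, as in 6.1.

If the difference vanishes before $\mathrm{Attr}(F')$ is added, then afterwards it factors through a map $\mathcal H(F,\mathsf w)\to\mathcal H(F',\mathsf w)$. For generic $(t',z)$, these two sheaves on $E_{\mathsf A}$ are direct sums of copies of $\mathcal N_F$ and of $\mathcal N_{F'}$. Since $\ell(F)\neq\ell(F')$, we have $\theta\circ\varphi\ne\theta\circ\varphi'$. So the two degree zero bundles are not isomorphic for generic $z$, and the map is zero.

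**6.4. The formula.** By (9), it remains to compute $\Psi_F(\alpha)$. Let $\beta$ be the chosen extension of $\Delta_F\alpha$ to the parameters of 4.1.

Apply Lemma 1 to the group $S$ with stability $\theta'$, and to the torus that scales the $2N$ weight spaces independently. The elliptic cohomology of the semistable locus is supported on $\bigcup_{\mathbf t} Z_{\mathbf t}$, so $\beta$ defines a class there. The lemma gives a global section $h$ of $\mathcal L_S$ that agrees with $\beta$ on that locus. It is holomorphic in all parameters as long as no $r(\sigma)$ lies in $\Lambda$. At generic parameters $h$ and $\beta$ take the same values on every $Z_{\mathbf t}$. Hence Proposition 1(c) gives
$$h=\sum_\delta f_\delta\,\mathrm{Res}_{\theta'}(g_\delta\beta)/n_\delta .$$

The shift by $s$ adds $s\sum_i|b_i(\sigma)|$ to $r(\sigma)$. The coefficient is positive because the $b_i$ span. Therefore $h$ is holomorphic at the shifted true parameters for small $s\ne0$. If $\theta$ lies on no wall, we can take $\theta'=\theta$, and this holds at $s=0$ for generic $z$.

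The shifted parameters are those of $\mathsf T'\times\mathbb C^\times$, where $\mathbb C^\times$ scales $R_0$ and so commutes with $G_F$. Points of $R_0^{ss}$ are $G_F$-stable, hence $S$-stable for $\theta$ and for nearby $\theta'$. Thus $h=\beta$ on $R_0^{ss}$. The operator $\mathrm{Sym}_F(\,\cdot\,/\Delta_F)$ is pushforward along the flag variety of $G_F$, so it commutes with restriction to $R_0^{ss}$. Therefore
$$\mathrm{Sym}_F(h/\Delta_F)=\Psi_F\big(\mathrm{Sym}_F(\beta/\Delta_F)\big)$$
for small $s\ne0$. By Lemma 1 for $G_F$, the right side is holomorphic at $s=0$. Its value there is $|W_F|\Psi_F(\alpha)$. Substituting in (9) gives (8). $\square$

## 7. Nakajima varieties

Let $\mathcal M=\mu^{-1}(0)^{ss}/G$ be a Nakajima variety with generic $\theta$ and its standard torus action. Here $\mu:R'\to\hbar\mathfrak g$ is the moment map, and $\hbar\mathfrak g$ is $\mathfrak g$ twisted by the weight $\hbar$. Put $R=R'\oplus(\hbar\mathfrak g)^*$ and $\mathsf w(v,B)=\langle\mu(v),B\rangle$. For the Hilbert scheme this is $\mathsf w_2$. Let $Y=R'^{ss}/G$, and let $\iota:\mathcal M\to Y$ be the inclusion.

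The map $\iota_*$ is injective. Indeed, the elliptic cohomology of $\mathcal M$ is locally free over $E_{\mathsf T}$, and $\iota^*$ is surjective [AO, MN]. The $\mathsf T$-fixed loci are compact, so at a generic point $\iota_*$ is adjoint to $\iota^*$ under perfect pairings. The same holds for the fixed loci $\mathcal M_F=\mathcal M\cap F\subset Y_F=Y\cap F$, since $\mathcal M_F$ is again a Nakajima variety.

**Proposition 2.** *Let $\beta$ be a local section of $\mathcal L_F\otimes\Theta(\hbar\mathfrak g_F)^{-1}$ on $F$, and put $\alpha=\Theta(\hbar\mathfrak g_F)\beta$. Then $\Psi_F(\alpha)$ vanishes on $R_0'\setminus\mu^{-1}(0)$. If $\mathrm{Stab}_{\mathcal M}$ is the envelope of [AO], normalized by $j_*m^*$, then*
$$\iota_*\mathrm{Stab}_{\mathcal M}(\beta|_{\mathcal M_F})=(-1)^{\dim\mathfrak g_+}\,\mathrm{Stab}^{os}(\alpha)|_Y .$$

*Proof.* Up to sign, $\alpha$ is the pushforward of $\beta$ from the locus $B=0$, where $\mathsf w=0$. So $\alpha$ and $\Psi_F(\alpha)$ lift to critical classes. The fiber $\mathsf w^{-1}(1)\cap R_0$ is an affine bundle over $R_0'\setminus\mu^{-1}(0)$. Thus $\Psi_F(\alpha)$ is a class on $R'_0$ with supports in $\mu^{-1}(0)$. On the stable locus, the Thom isomorphism turns it into a class on $\mathcal M_F$ whose pushforward to $Y_F$ is $\Theta(\hbar\mathfrak g_F)\beta$. By injectivity, this class is $\beta|_{\mathcal M_F}$.

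On $R'_0\oplus R'_+$ the moment map is the sum of the moment map of $R_0'$ and a map $\mu_+$ to $\hbar\mathfrak g_+$. Multiply $\Psi_F(\alpha)$ by the Euler class of $\hbar\mathfrak g_+$, localized on $\mu_+=0$. Then push forward along $G\times_P(R_0'\oplus R'_+)\to R'$. The result has supports in $\mu^{-1}(0)$, so it gives a class $e(\beta)$ on $\mathcal M$. Since
$$\Theta(R_-)=(-1)^{\dim\mathfrak g_+}\Theta(R'_-)\Theta(\hbar\mathfrak g_+),$$
formulas (3) and (9) identify $\iota_*e(\beta)$ with the right side of the proposition.

On the attracting set of $Y_F$, the moment map is a transversal section of $\hbar(\mathfrak g_F\oplus\mathfrak g_+)$. It cuts out the attracting set of $\mathcal M_F$. Hence $e(\beta)=j_*m^*(\beta|_{\mathcal M_F})$ on $\mathcal M\setminus X_{<F}$. The envelope of [AO] has the same property. The argument of 6.3, applied on $\mathcal M$, shows that they coincide. $\square$

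Thus Theorem 1 covers all Nakajima varieties, and in particular the case treated in [S].

## 8. Proof of Theorem 2

**8.1.** Filter $V$ by the spans of the first $k$ hooks of $H$. Let $U_H\subset R_0$ be the coordinate subspace on which $B_1,B_2$ preserve this filtration, $B_3$ strictly lowers it, and $I,J$ are arbitrary. It is stable under the Borel subgroup of $G_F$ that preserves the filtration, and $\mathsf w_3$ vanishes on it. By (3), $\mathbf P_H$ is the pushforward from $U_H$ of
$$\vartheta(-\hbar)^{-n}\prod_i\vartheta(\xi_i-\xi_{i^-}+\gamma_i).$$

We check that $\mathbf W^{(3)}_H$ transforms as a section of $\mathcal L_F$. By (1), it is enough to compute its Kähler parameter on the cocharacters that are $1$ on a vertex $i=(k,c)$ and its descendants, and $0$ elsewhere. These cocharacters form a basis. The last product in $\mathbf W_H$ contributes $\gamma_i$. A hook $l\ne k$, with interval of contents $H_l$, contributes
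$$\eta\,\mathrm{sgn}(k-l)\sum_{c'}\big([c'-1\in H_l]+[c'+1\in H_l]-2[c'\in H_l]\big),$$
where $c'$ runs over the contents of $i$ and its descendants. This sum telescopes and cancels the $l$-th correction term in $\gamma_i$. The total is $\sum_{c'}z_{c'}$, as required.

Since $G_FU_H$ misses $\mathsf w_3^{-1}(1)$, the pushforward is a critical class on $R_0$. Let $[H]$ be its restriction to $F$. Then $\Psi_F([H])$ has image $\mathbf P_H$. Since $\mathbf S^{(3)}=\Theta(R_--\mathfrak g_-)$, the boxed formula follows from (9).

**8.2.** The $\mathbf P_H$ with given contents are linearly independent at generic parameters. It suffices to check this at $\hbar=\kappa=0$, with all $z_c$ equal to a generic $z$. There
$$\mathbf P_H=\pm\prod_{c_j=c_i+1}\vartheta(\xi_i-\xi_j)\cdot\mathrm{Sym}_F\Big(\prod_{c_i\ne0}\frac{\vartheta(\xi_i-\xi_{i^-}+\gamma_i)}{\vartheta(\xi_i-\xi_{i^-})}\prod_{c_i=0}\vartheta(\xi_i+\gamma_i)\Big).$$
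Divide by the first product, which does not depend on $H$. Each remaining term splits the variables into $d_0$ paths and has simple poles along their $n-d_0$ edges.

Fix one system of paths. Take a generic point at which the variables of each path coincide. The only polar divisors through this point are the edges of that system. So the residue along all these edges kills every term with a different system of paths. Terms with the same system differ by a permutation of equal hooks, and they have the same nonzero residue. This proves independence.

**8.3.** By localization, the generic rank of $\mathcal H(F,\mathsf w_3)$ is
$$\dim H^\bullet\big(F^{\mathsf T},F^{\mathsf T}\cap\mathsf w_3^{-1}(1)\big).$$
The variety $F^{\mathsf T}$ is proper over the affine cone $R/\!\!/G$, and $\mathsf w_3$ is homogeneous. So this cohomology is the stalk at the vertex of the vanishing cycles of the direct image of the constant sheaf. By scaling invariance, that stalk equals the global cohomology. By proper base change, it is the cohomology of the vanishing cycles on $F^{\mathsf T}$.

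The critical scheme of $\mathsf w_3$ on $X^{\mathsf T}$ has $J=0$, and is the fixed scheme of the torus $t_1+t_2+t_3=0$ on $\mathrm{Hilb}^n(\mathbb C^3)$. It consists of the monomial ideals and is reduced [BF, Lemma 4.1]. Hence the rank is the number of plane partitions with diagonal sums $d_c$. Gansner's formula [Ga] states that
$$\sum_{\text{plane partitions}}\ \prod_cs_c^{d_c}=\prod_{p,q\ge0}(1-s_{-p}\cdots s_q)^{-1}.$$
So the rank equals the number of multisets of hooks with these contents.

By 8.2, the $[H]$ form a basis and $\mathcal H(F,\mathsf w_3)\to\mathcal H(F)$ is generically injective. Restriction from $X$ to $X^{\mathsf A}$ is generically an isomorphism, so the same holds for $X$. $\square$

This proof also applies when the $z_c$ are independent variables. In that case we may put $\kappa=\hbar$. Indeed, $\kappa$ acts only on the contractible $J$-directions, and it enters $\mathcal L_F$ and $\mathbf P_H$ only through $z_0-\kappa/2$.

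## 9. Proof of Theorem 3

**9.1.** Let $F$ be the component containing $\lambda$. Until the last step we treat the $z_c$ as independent generic variables. In Proposition 2 take $\beta=1$ near $x^\lambda$, and put $\mathbf F=\Psi_F(\Theta(\hbar\mathfrak g_F)\beta)$. Then $\mathbf F$ vanishes on the locus $[B_1,B_2]+IJ\ne0$. We use two consequences.

First, $\mathbf F$ vanishes on $\{[B_1,B_2]\ne0,\ I=J=0\}$, which is equivariantly homotopy equivalent to $\mathsf w_3^{-1}(1)\cap R_0$. So $\mathbf F|_F$ comes from $\mathcal H(F,\mathsf w_3)$. The multisets of hooks with the contents of $\lambda$ are exactly the $H_\rho$. By Section 8 and Lemma 1,
$$\mathbf F=\sum_\rho K_\rho\,\mathbf P_{H_\rho}$$
with coefficients independent of $x$.

Second, restrict to the torus orbit of the point $B_1=B_2=0$, $I=e_i$, $J=e_j^*$, where $i\neq j$ have content $0$. This shows that
$$\mathbf F=0\ \text{ when two variables of content } 0 \text{ equal } 0 \text{ and } \hbar. \tag{10}$$

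**9.2.** Put $y_k=\xi_{k,0}$. Let $L(y)$ be the product of the factors of $\mathbf W^{(3)}_{H_\rho}$ that involve a variable of negative content, symmetrized in those variables. It does not depend on $\rho$. Define $M_\rho(y)$ in the same way for positive contents. Then $\mathbf F$ is the sum, over all orderings of $y$, of
$$\prod_{k>l}\frac{\vartheta(y_k-y_l-\hbar)}{\vartheta(y_k-y_l)}\,L(y)\,\Phi(y),\qquad\text{where}\quad \Phi(y)=\sum_\rho K_\rho M_\rho(y)\prod_k\vartheta(y_k+Z_{k,\rho(k)}).$$
Let the entries of $y$ be $\hbar$, $0$ and $d-2$ generic numbers. The first product is nonzero exactly for the $d!/2$ orderings in which $\hbar$ precedes $0$.

The corresponding functions $L(y)$ of the variables of negative content are linearly independent. To see this, set $\hbar=0$ and take residues along one system of paths, as in 8.2. What remains is a nonzero multiple of
$$\prod_{k:\,p_k>0}\frac{\vartheta(u_k-y_k+\gamma_{k,-1})}{\vartheta(u_k-y_k)},$$
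where $u_k$ is the common value of the variables on the path of length $p_k$. At most one $p_k$ is zero, so the poles of this function determine the ordering.

Hence (10) gives, for each $1\le l<d$,
$$\Phi(y)=0\quad\text{when } y_l=\hbar,\ y_{l+1}=0. \tag{11}$$

**9.3.** Fix $l$, impose the specialization in (11), and put $\rho'=\rho\circ(l,l+1)$. Let $M'_\rho$ be the analogue of $M_\rho$ formed from the factors that involve only hooks $l$ and $l+1$. Put
$$k_\rho=K_\rho\,\vartheta(\hbar+Z_{l,\rho(l)})\,\vartheta(Z_{l+1,\rho(l+1)}),\qquad D_\rho=k_\rho M'_\rho+k_{\rho'}M'_{\rho'} .$$
The factors that involve other hooks are the same for $\rho$ and $\rho'$, and are symmetric in the variables of hooks $l,l+1$. So $\Phi$ is a sum, over pairs $\{\rho,\rho'\}$, of symmetrizations of $D_\rho$ times these factors.

We claim that every $D_\rho$ is zero. Label a pair by the sequence $(b_1,\dots,b_{l-1},b_d,\dots,b_{l+2})$, where $b_k=q_{\rho(k)}$. If the claim fails, take the lexicographically largest label with $D_\rho\ne0$. For each $k\ne l,l+1$ and $1\le c\le b_k$, specialize one variable of content $c$. Set it to $y_k-c\eta$ if $k<l$, and to $y_k+c\eta$ if $k>l+1$. Call these variables the $k$-th string.

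Because of the factors $\vartheta(\xi_{k,c}-\xi_{k',c'}+\eta)$ with $k>k'$, a term survives only if the $k$-th string lies in hooks $\le k$ for $k<l$, and in hooks $\ge k$ for $k>l+1$. So no smaller label survives. For the chosen label, each string must fill the positive part of its own hook. Thus $\Phi$ specializes to $D_\rho$ times a nonzero product. This contradicts (11) and proves the claim.

Let $b<b'$ be the numbers $q_{\rho(l)},q_{\rho(l+1)}$ in increasing order. In the identity $D_\rho=0$, set the two variables of content $c$ equal to $e_c+\hbar$ and $e_c$ for $1\le c\le b$, with $e_c$ generic. Put $e_0=0$. The factors $\vartheta(\xi_{l+1,c}-\xi_{l,c}-\hbar)$ leave only the term in which each $e_c+\hbar$ lies in hook $l$.

The two products $M'_\rho$ and $M'_{\rho'}$ now have the same nonzero factors, except for those joining the variable $v$ of content $b+1$ to content $b$. These remaining factors give
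$$\pm\,\vartheta(v-e_b-\eta)\,\vartheta(v-e_b-\eta+z_{[b+1,b']}).$$
The sign is $+$ if $v$ lies in hook $l+1$, and $-$ if it lies in hook $l$. Therefore $k_\rho=k_{\rho'}$.

The numbers $C_\rho$ satisfy the same relations as the $K_\rho$. Adjacent transpositions generate $\mathfrak S_d$, so $K_\rho=K\,C_\rho$ for one constant $K$.

**9.4.** To restrict to fixed points we use the following lemma, at generic $a$ and $\hbar$.

**Lemma 2.** *Let $U\subset R$ be a coordinate subspace on which $\mathsf w_3=0$. Let $f=u\,\Theta(R/U)$, where $u$ is holomorphic at $x^\nu$. Then $f/\Theta(\hbar\mathfrak g)$ has a limit $f_\nu$ along generic lines through $x^\nu$, and $f=f_\nu\Theta(\hbar\mathfrak g)$ in $\mathcal E(Y)$ at $x^\nu$. The limit is zero unless $U$ contains the entries of $B_1,B_2$ along all edges of the diagram $\nu$. The same holds for $R_0$, $G_F$ and $\nu=\lambda$.*

*Proof.* The weights that vanish at $x^\nu$ are one entry of $I$, the edges between adjacent boxes, and one entry of $B_3$ for each of the $m$ squares of size $2\times2$. Up to a unit, $\Theta(\hbar\mathfrak g)$ is the product of the last $m$ weights. The component of $Y^{\mathsf T}$ at $x^\nu$ has dimension $\#\{\text{edges}\}+1-n=m$. So any product of $m+1$ functions vanishing at $x^\nu$ is zero on it.

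Each square contributes two monomials to $\mathsf w_3$. Each is the product of its $B_3$ entry with two of its edges, either on the side of smaller content or on the side of larger content. Each of these monomials has a coordinate missing from $U$.

If no edge is missing, then all $m$ entries of $B_3$ are missing. So $f/\Theta(\hbar\mathfrak g)$ is holomorphic, and both claims follow.

Suppose some edge is missing. Assign to each square its $B_3$ entry if that is missing, and otherwise a missing edge on its side of smaller content. This assignment is injective. A missing edge of largest content is not assigned, because its square would have a missing edge of larger content. So $f$ has at least $m+1$ vanishing factors, and both claims hold with $f_\nu=0$. $\square$

**9.5.** We have $\mathbf W^{(3)}_{H_\rho}=\pm\vartheta(\hbar)^{-n}\Theta(\hbar\mathfrak g_F)\mathbf W^{(2)}_{H_\rho}$, with a sign independent of $\rho$. Apply Lemma 2 at $x^\lambda$ to the terms of $\mathbf P_{H_\rho}$. A term survives only if the hook index weakly decreases along the edges of $\lambda$ directed away from the corner. The index then strictly decreases along diagonals. This leaves only the evaluation at
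$$\xi_{k,c}=-|c|\eta-\hbar\cdot\#\{l>k:\ \text{hook } l \text{ contains } c\}. \tag{12}$$
We show that $\sum_\rho C_\rho\mathbf W^{(2)}_{H_\rho}$, with each term evaluated at its point (12), equals $N_\lambda$.

*Factors without $z$.* Put $\{j\}=\vartheta(j\hbar)$ and $T_D=\prod_{0\le i<j<D}\{j-i\}\{j-i+1\}$. The denominator at content $c$ is $T_{d_c}$. Let $c'$ be adjacent to $c$ and farther from $0$, and put $D=d_{c'}$. The numerator joining $c$ and $c'$ is $T_D$ if $d_c=D$. It is $T_D\{1\}\cdots\{D\}$ if $d_c=D+1$, whichever hook ends at $c$. Each $D=0,\dots,d-1$ occurs in the second case once on each side of $0$. So the product of all these factors is
$$T_d^{-1}\prod_{D=1}^{d-1}(\{1\}\cdots\{D\})^2=\prod_{j=1}^d\frac{\{1\}}{\{j\}}. \tag{13}$$

*Factors with $z$.* Those of negative content give the second product in $N_\lambda$. Put $Q_j=z_{[1,q_j]}$. Those of positive content give the third product in $N_\lambda$, multiplied by
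$$\prod_{k<l}\frac{\vartheta(Q_{\rho(k)}-Q_{\rho(l)}+\hbar)}{\vartheta(Q_{\rho(k)}-Q_{\rho(l)})}.$$
Those of content $0$ give $\prod_k\vartheta(Z_{k,\rho(k)}-(d-k)\hbar)$.

In view of (13), it remains to prove
$$\sum_\rho C_\rho\prod_k\vartheta(Z_{k,\rho(k)}-(d-k)\hbar)\prod_{k<l}\frac{\vartheta(Q_{\rho(k)}-Q_{\rho(l)}+\hbar)}{\vartheta(Q_{\rho(k)}-Q_{\rho(l)})}=\prod_{j=1}^d\frac{\{j\}}{\{1\}}\prod_{k,j}\vartheta(Z_{kj}).$$
Fix $\rho(1)=j$ and sum over the other values by induction on $d$. Writing $Z_{1j}=u+Q_j$, the identity reduces to
$$\sum_j\vartheta(u+Q_j-(d-1)\hbar)\prod_{i\ne j}\frac{\vartheta(u+Q_i+\hbar)\,\vartheta(Q_j-Q_i+\hbar)}{\vartheta(Q_j-Q_i)}=\frac{\{d\}}{\{1\}}\prod_j\vartheta(u+Q_j).$$
As functions of $u$, both sides are sections of the same line bundle of degree $d$. They agree at the $d$ points $u=-Q_j-\hbar$. The zeros of a nonzero section sum to $-\sum_jQ_j$ modulo $\Lambda$, and these points do not. So the two sides are equal.

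**9.6.** By construction $\mathbf F=\Theta(\hbar\mathfrak g_F)$ in $\mathcal E(Y_F)$ at $x^\lambda$. This class is nonzero because $\iota_*$ is injective. Together with 9.5 this determines $K$, and gives
$$\frac{\mathbf F}{\Theta(\hbar\mathfrak g_F)}=\frac1{N_\lambda}\mathrm{Sym}_F\sum_\rho C_\rho\mathbf W^{(2)}_{H_\rho}.$$
Both sides are holomorphic at the values (6) for generic $z$, so we may specialize to them. Substituting in (9), we find that the function in Theorem 3 equals
$$(-1)^{\dim\mathfrak g_+}\,\mathrm{Stab}^{os}\big(\Theta(\hbar\mathfrak g_F)\beta\big)\big/\Theta(\hbar\mathfrak g).$$
By Proposition 2, its product with $\Theta(\hbar\mathfrak g)$ restricts to $\iota_*\mathrm{Stab}(\lambda)$ on $Y$. At $x^\nu$ this class is $\mathrm{Stab}(\lambda)|_\nu\cdot\Theta(\hbar\mathfrak g)$, and $\Theta(\hbar\mathfrak g)\neq 0$ there.

Each term of that product has the form required in Lemma 2, with $U$ a permutation of $U_{H_\rho}\oplus R_+$. So the limits of the terms exist, and their sum is $\mathrm{Stab}(\lambda)|_\nu$. Finally, by (1), $\mathcal L\otimes\Theta(\hbar\mathfrak g)^{-1}$ is the line bundle of [S] with Kähler parameter $z-\eta$, up to a factor from the base. $\square$
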